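\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}_{\lambda,\mu}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Boundary estimates for Lam\'e systems at finite contrast]{Optimal boundary gradient estimates for Lam\'e systems with a partially flat or $m$-convex inclusion, from finite stiffness to the rigid limit}
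\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stress concentrates when a stiff inclusion lies at a small distance $\ep$ from the boundary of an elastic matrix. We assume that the two boundaries are parallel over a set of size $r\geq0$ and separate at order $m>2$ outside it. Li and Zhao bounded the gradient from above in this geometry for a rigid inclusion. We determine the largest possible gradient, up to constant factors, as a function of $\ep$, $r$ and the stiffness ratio $\tau\in[1,\infty]$. The result holds in all dimensions, for boundary data of every growth order $k\geq1$, and without symmetry assumptions. For a flat set of fixed size the rate is $\min\{\ep^{-1},(\tau/\ep)^{1/2},\tau^{(2m-1)/(2m-2)}\}$. For data vanishing near the flat set the gradient is bounded in the rigid limit, but we show that at an intermediate stiffness it can be as large as $\ep^{-1/(2m)}$.
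\end{abstract}

\maketitle

\section{Introduction and main results}

In a fiber-reinforced composite, the thin layer of matrix between a fiber and the exterior boundary can carry a very large stress. Its size depends on the width and shape of the layer, on the prescribed displacement, and on the stiffness of the fiber. Following the computations of Babu\v{s}ka et al. \cite{BASL}, Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN} proved, for equations and systems respectively, that at a fixed contrast the gradient is bounded independently of the distance $\ep$ between inclusions. The dependence of the bound on the contrast was left as a problem in \cite{LV}.

For the conductivity equation with circular inclusions, estimates explicit in both the contrast and the distance were obtained by Ammari et al. \cite{AKLLL} and by Dong and Li \cite{DL}. For perfect conductors, Bao, Li and Yin \cite{BLY} found the blow-up rates in all dimensions. Ju, Li and Xu \cite{JLX} showed that the field between two partially flat perfect conductors stays bounded.

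In elasticity most results concern rigid inclusions. For two strictly convex inclusions, upper bounds are due to Bao, Li and Li \cite{BLL1,BLL2}; see \cite{Li,KY,LX} for lower bounds and asymptotics, and \cite{HJL} for partially flat and $m$-convex shapes. Finite stiffness was recently studied by Li and Zhang \cite{LZh}. They prove an estimate explicit in the contrast and the distance for two stiff disks. In three dimensions they compare the solution with the rigid one when the contact is quadratic.

Boundary estimates for a strictly convex rigid inclusion were established by Bao, Ju and Li \cite{BJL}. The work closest to ours is that of Li and Zhao \cite{LZ}. Their Theorem 1.1 bounds the gradient for a partially flat rigid inclusion in terms of certain functionals of the boundary data. They deduce that there is no blow-up if the data vanish fast enough on the flat set. For contact at a single point, under parity assumptions, they also obtain explicit rates and lower bounds, which were sharpened by Miao and Zhao \cite{MZ}.

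In this paper we treat the geometry of \cite{LZ} for every stiffness ratio $\tau\in[1,\infty]$. We prove matching upper and lower bounds, uniform in $\tau$, in $\ep$ and in the size of the flat set. They exhibit a mechanism absent from the rigid problem: a deformable inclusion develops a square-root singularity along the edge of the flat set.

We now fix the notation. Let $D_1\Subset D\subset\R^n$, $n\geq2$, be bounded $C^{2,\alpha}$ domains, $0<\alpha<1$, and let $\Omega=D\setminus\overline{D}_1$. Write $x=(x',x_n)$. Let $\Sigma_0\subset\overline{B_1'}$ be the closure of a $C^2$ domain of $\R^{n-1}$ containing $0'$; it need not be convex. For a fixed $R\leq1$ and $0\leq r<R$, put
\[
\Sigma'=r\Sigma_0,\qquad d(x')=\dist(x',\Sigma'),\qquad t(x')=\dist(x',r\partial\Sigma_0).
\]
For $0<\ep\leq1$, the narrow part of $\Omega$ is $\Omega_{2R}$, where
\[
\Omega_s=\{x\,|\ h(x')<x_n<\ep+h_1(x'),\ |x'|<\min\{s,2R\}\}.
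\]
Its top and bottom are $\Gamma_s^+\subset\partial D_1$ and $\Gamma_s^-\subset\partial D$, and its thickness is $\delta=\ep+h_1-h$. As in \cite[Theorem 1.1]{LZ}, we assume that for some $m>2$, in $B'_{2R}$,
\begin{enumerate}
\item[(H1)] $h_1=h=0$ on $\Sigma'$;
\item[(H2)] $\kappa_1d^m\leq h_1-h\leq\kappa_2d^m$;
\item[(H3)] $|\nabla h_1|,\,|\nabla h|\leq\kappa_3d^{m-1}$;
\item[(H4)] $\|h_1\|_{C^{2,\alpha}}+\|h\|_{C^{2,\alpha}}\leq\kappa_4$.
\end{enumerate}
There is no other narrow region: $\dist(x,\partial D)+\dist(x,\partial D_1)\geq\kappa_5>0$ in $\Omega\setminus\Omega_{3R/2}$.

The matrix has Lam\'e constants $(\lambda,\mu)$ and the inclusion has Lam\'e constants $\tau(\hat\lambda,\hat\mu)$, where $\tau\geq1$ and $\mu,\,n\lambda+2\mu,\,\hat\mu,\,n\hat\lambda+2\hat\mu\in[\delta_0,1/\delta_0]$. Let $\mathbb C^0$ and $\hat{\mathbb C}$ be the isotropic tensors of $(\lambda,\mu)$ and $(\hat\lambda,\hat\mu)$, and let $e(u)=\frac12(\nabla u+(\nabla u)^T)$. The displacement solves
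\begin{equation}\label{eq}
\begin{cases}
\nabla\cdot\big((\chi_\Omega\mathbb C^0+\tau\chi_{D_1}\hat{\mathbb C})e(u)\big)=0&\text{in }D,\\
u=\varphi&\text{on }\partial D.
\end{cases}
\end{equation}
For $\tau=\infty$ we mean the minimizer of the matrix energy subject to $e(u)=0$ in $D_1$. This is the problem of \cite{LZ}, and its solution is the $H^1$ limit of the solutions as $\tau\to\infty$; see the appendix of \cite{BLL1}.

Three lengths govern the problem:
\[
b=\max\{\ep^{\frac1m},\tau^{-\frac1{m-1}}\},\qquad a=r+b,\qquad\ell=\min\{a,\tau b^m\}.
\]
Here $a$ is the effective radius of the contact, and $\ell$ is the scale at which the edge singularity is cut off. Set
\[
\Lambda=\frac1{b^m}\sqrt{\frac\ell a},\qquad\fc=\frac{a^{n-2}\ell}{b^m},\qquad\rho_i=\fc a^i+\int_a^3s^{n-2-m+i}\,ds\quad(i\geq0).
\]
For a real number $k\geq1$, the growth order of the data, define
\[
\beta=\frac{\rho_{k+1}}{\rho_2},\qquad\cA=\int_{2a<|x'|<R}\frac{x'}{\delta(x')}\,dx',\qquad M=\frac{\rho_k}{\rho_0}+\Big(a+\frac{|\cA|}{\rho_0}\Big)\beta .
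\]
We measure $\varphi\in C^{1,1}(\partial D;\R^n)$ by
\[
\|\varphi\|_{(k)}=\max_{j=0,1,2}\big\|(a+|x|)^{j-k}\nabla^j\varphi\big\|_{L^\infty(\partial D)}.
\]
This norm is bounded uniformly for smooth fields vanishing to order $k$ at the origin. The case $k=1$ covers all $C^2$ data, since $\|\varphi-\varphi(0)\|_{(1)}\leq C\|\varphi\|_{C^2}$.

A constant is \emph{universal} if it depends only on $n,m,k,\alpha,\delta_0,\kappa_i,R,\Sigma_0$ and on the diameters and $C^{2,\alpha}$ characters of $D$ and $D_1$. It does not depend on $\ep$, $r$ or $\tau$. We write $C$ for such constants, and $X\approx Y$ for $Y/C\leq X\leq CY$.

\begin{theorem}\label{upper}
Assume \textup{(H1)--(H4)}, and let $0<\ep\leq1$, $0\leq r<R$ and $1\leq\tau\leq\infty$. Let $u$ solve \eqref{eq} with $\|\varphi\|_{(k)}\leq1$. Then
\begin{equation}\label{main}
|\nabla u(x)|\leq C\Big(\frac{t(x')+\ell}{t(x')+a}\Big)^{\frac12}\,\frac{M+\beta|x'|+|x'|^k}{\ep+d^m(x')+(t(x')+\ell)/\tau},\qquad x\in\Omega_{2R},
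\end{equation}
and $|\nabla u|\leq C$ in $\Omega\setminus\Omega_{2R}$. In particular, $\|\nabla u\|_{L^\infty(\Omega)}\leq C\Lambda M$.
\end{theorem}

\begin{remark}
For $\tau=\infty$ the first factor in \eqref{main} equals $1$, and
$\rho_i\approx\ep^{-1}|\Sigma'|^{\frac{n-1+i}{n-1}}+\rho_i(n,m;\ep)$
in the notation of \cite{LZ}. Thus \eqref{main} takes the form of \cite[Theorem 1.1]{LZ}. The force and torque functionals there are replaced by their bounds $\rho_k$ and $\rho_{k+1}$ on our class of data, and the length $\ep$ multiplying the torque is replaced by $a+|\cA|/\rho_0$.
\end{remark}

The rate $\Lambda M$ is attained for every geometry and all values of the parameters, by a datum which may depend on them.

\begin{theorem}\label{lower}
Under the assumptions of Theorem \ref{upper} on the domains and the parameters, there is $\varphi$, vanishing in $B_{a/C}(0)$ and with $\|\varphi\|_{(k)}\leq1$, such that
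\[
\|\nabla u\|_{L^\infty(\Omega)}\geq\Lambda M/C .
\]
\end{theorem}

If $r$ is bounded below, then $a\approx M\approx1$, and we obtain three regimes.

\begin{corollary}
If $r\geq r_0>0$, then, with constants depending also on $r_0$,
\[
\sup_{\|\varphi\|_{C^{1,1}}\leq1}\|\nabla u\|_{L^\infty(\Omega)}\approx
\begin{cases}
\tau^{\frac{2m-1}{2m-2}},&1\leq\tau\leq\ep^{-\frac{m-1}m},\\
(\tau/\ep)^{\frac12},&\ep^{-\frac{m-1}m}\leq\tau\leq\ep^{-1},\\
\ep^{-1},&\ep^{-1}\leq\tau\leq\infty.
\end{cases}
\]
\end{corollary}

\begin{remark}
If $r=0$, then $a=b=\ell$, and the optimal rate is the rigid one with $\ep$ replaced by $\ep+\tau^{-m/(m-1)}$. The moment $\cA$ vanishes if $h_1-h$ is even, but it cannot be dropped in general. For example, take $m=n\geq3$, $k>1$, $\tau=\infty$, $h=0$ and $h_1=|x'|^n+\frac12x_1|x'|^{n-1}$. Then $|\cA|\approx|\ln\ep|$ for small $\ep$, and the rate is $\ep^{1/n-1}|\ln\ep|$. For an even profile it is $\ep^{1/n-1}$.
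\end{remark}

Our last theorem concerns the data for which \cite[Remark 1.2]{LZ} excludes blow-up when the inclusion is rigid.

\begin{theorem}\label{vanish}
Assume \textup{(H1)--(H4)} and $r\geq r_0>0$, and let $C$ depend also on $r_0$. If $\|\varphi\|_{C^{1,1}}\leq1$ and $|\varphi|\leq d^m$ on $\Gamma^-_{2R}$, then
\[
|\nabla u(x)|\leq C(t(x')+\ell)^{-1/2}\ \text{ in }\Omega_{2R},\qquad|\nabla u|\leq C\ \text{ in }\Omega\setminus\Omega_{2R}.
\]
Moreover, $\|\nabla u\|_{L^\infty(\Omega)}\geq\ell^{-1/2}/C$ for some such $\varphi$ which vanishes where $d\leq1/C$.
\end{theorem}

\begin{remark}
Here $\ell\approx\min\{1,\tau\ep+\tau^{-1/(m-1)}\}$. As $\ep\to0$ the gradient therefore stays bounded for each fixed $\tau\leq\infty$, but not uniformly in $\tau$. The worst stiffness is $\tau\approx\ep^{-(m-1)/m}$, where the rate is $\ep^{-1/(2m)}$.
\end{remark}

The idea of the proof is that, at scale $s$, the layer clamps the inclusion where $\tau\delta\ll s$ and leaves it free where $\tau\delta\gg s$. A similar Robin regularization of a mixed problem was analyzed for the planar Laplacian by Costabel and Dauge \cite{CD}. We compare the solution with Dirichlet, traction and mixed problems over finite ranges of scales, in the spirit of Avellaneda and Lin \cite{AL}. For the mixed problem we use the translation method of Savar\'e \cite{S}. The lower bounds rest on a Rellich identity, the $J$-integral of fracture mechanics \cite{Ri}.

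Section 2 splits the solution and reduces the pointwise estimate to bounds on averages at scales larger than $a$. Theorems \ref{upper}, \ref{lower} and \ref{vanish} are proved in Sections 3, 4 and 5. The estimates at scales smaller than $a$ are proved in the appendix.

\section{Preliminary}

We take $\tau<\infty$ unless stated otherwise. We use Korn's inequalities and the classical local $C^{1,\alpha}$ estimates for the Dirichlet, traction and single-interface transmission problems \cite{ADN,LN}.

\subsection{Notation and elementary inequalities}
Put $z_0=(0',\ep)$, $\br x=a+|x|$, $\cL v=\nabla\cdot(\mathbb C^0e(v))$, and
\begin{gather*}
\cB(v,v')=\int_\Omega(\mathbb C^0e(v),e(v'))+\tau\int_{D_1}(\hat{\mathbb C}e(v),e(v')),\qquad\|v\|^2=\cB(v,v),\\
U_v(z,s)^2=s^{-n}\int_{D_1\cap B_s(z)}|v|^2+\tau^{-1}s^{-n}\int_{\Omega\cap B_s(z)}|v|^2 .
\end{gather*}
In $\overline{\Omega}_{2R}$ define
\[
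\Theta=\Big(\frac{t+\ell}{t+a}\Big)^{\frac12}\frac{\tau\delta}{\tau\delta+t+\ell}\leq1,
\]
and set $\delta=\Theta=1$ in the rest of $\overline\Omega$. Let $\bar v$ equal $(x_n-h)/\delta$ in $\Omega_{3R/2}$, $1$ on $\overline D_1$ and $0$ on $\partial D$, with bounded $C^2$ norm in $\Omega\setminus\Omega_{3R/2}$. Korn's inequality and integration in $x_n$ give
\begin{equation}\label{korn}
\int_D|\nabla v|^2+\int_\Omega\frac{|v|^2}{\delta^2}+\int_{\partial D_1}\frac{|v|^2}\delta\leq C\|v\|^2,\qquad v\in H^1_0(D).
\end{equation}

We distinguish two cases.
\begin{itemize}
\item \emph{Case I:} $\tau\ep\geq a$. Then $b^m=\ep$, $\ell=a$, $\fc=a^{n-1}/\ep$ and $\Lambda=1/\ep$.
\item \emph{Case II:} $\tau\ep<a$. Then $\ell=\tau b^m=\max\{\tau\ep,\tau^{-1/(m-1)}\}$, $\fc=\tau a^{n-2}$ and $\Lambda=\tau/\sqrt{a\ell}$.
\end{itemize}
In both cases
\begin{gather}
\tau b^{m-1}\geq1,\qquad b\leq\ell\leq a,\qquad a^{n-1-m}\leq\fc\leq\tau a^{n-2},\label{par}\\
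\delta(x)\leq C(\delta(z)+|x-z|^m),\qquad x,z\in\overline\Omega .\label{slow}
\end{gather}
Since $\delta\leq C(t+\ell)$, we have in $\Omega_{2R}$
\begin{equation}\label{Th}
\frac1{C\br x}\leq\frac\Theta\delta\leq\min\Big\{\Lambda,\frac\tau{\sqrt{(t+\ell)(t+a)}}\Big\}.
\end{equation}
Moreover,
\begin{equation}\label{free}
\tau\delta(x)\geq\br x/C\ \text{ and }\ \Theta(x)\approx1,\qquad\text{in Case I, or if }x\notin\Omega_{2a}.
\end{equation}

We call a positive function $H$ on $\overline\Omega$ \emph{temperate} if
\[
H(x)\leq CH(z)\big(1+|x-z|/\delta(z)\big)^N
\]
with universal $C$ and $N$. Sums, products and positive powers of temperate functions are temperate. The functions $\delta$ and $\br x$ are temperate, and so is $\Theta$. Indeed, let $x,z\in\Omega_{2R}$. The ratio of the first factors of $\Theta(x)$ and $\Theta(z)$ is at most $1+|x-z|/(t(z')+\ell)$. The ratio of the second factors is at most $C(1+\delta(x)/\delta(z))$ if $|x-z|\leq(t(z')+\ell)/2$, and at most $1+2|x-z|/\delta(z)$ otherwise. For other pairs of points use $\delta/C\leq\Theta\leq1$.

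Fix a small universal $c_0$ and let $B^z=B_{c_0\delta(z)}(z)$. On the doubled ball $\delta\approx\delta(z)$, and this ball meets at most one of $\partial D$ and $\partial D_1$. We write $|F|_z=\sup|F|+\delta(z)^\alpha[F]_{C^\alpha}$, both terms being taken over the part of $B^z$ where $F$ is considered.

\subsection{A general boundary value problem}
Estimates of the following kind were obtained by energy iteration in \cite{LLBY,BJL,LZ}. We need a weighted version, which we prove with a weight of Agmon type.

\begin{lemma}\label{gap}
Let $H$ be temperate and $v\in H^1(\Omega)$. Suppose that $\delta^2|\cL v|\leq H$ in $\Omega$, and that the trace $f$ of $v$ satisfies $|f|_z+\delta(z)|\nabla f|_z\leq H(z)$ on $\partial\Omega$. Then $|v|_z+\delta(z)|\nabla v|_z\leq CH(z)$ for all $z\in\overline\Omega$.
\end{lemma}

\begin{proof}
Linear interpolation across the layer gives an extension $\tilde v$ of $f$ with $|\tilde v|+\delta|\nabla\tilde v|\leq CH$. Put $v_1=v-\tilde v\in H^1_0(\Omega)$. Fix $z$, and for a small $\theta>0$ let
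\[
\zeta(x)=\big(\ep+\min\{d,\theta\}^m\big)\big(\theta^{-1}\delta(z)+\min\{|x-z|,\theta\}\big)^{-N-n},
\]
where the first factor is continued by a constant outside $\Omega_{2R}$. By \eqref{slow}, $\delta|\nabla\zeta|\leq C\theta\zeta$. We test the equation for $v_1$ with $\zeta^2v_1$ and use \eqref{korn} to get
\[
\|\zeta v_1\|^2\leq C\|\zeta H/\delta\|_{L^2(\Omega)}\|\zeta v_1\|+C\theta^2\|\zeta v_1\|^2 .
\]
Fix $\theta$ so small that the last term is absorbed. The first factor of $\zeta$ is then comparable to $\delta$. As $H$ is temperate,
\[
\|\zeta v_1/\delta\|_{L^2(\Omega)}\leq C\|\zeta H/\delta\|_{L^2(\Omega)}\leq CH(z)\delta(z)^{-N-n/2}.
\]
Hence $\|v\|_{L^2(\Omega\cap B_{\delta(z)}(z))}\leq CH(z)\delta(z)^{n/2}$. The $C^{1,\alpha}$ estimate at scale $\delta(z)$ finishes the proof.
\end{proof}

For $f\in C^{1,1}(\partial D)$, let $u_0[f]$ solve $\cL u_0=0$ in $\Omega$, with $u_0=f$ on $\partial D$ and $u_0=0$ on $\overline D_1$. Put $g[f]=(\mathbb C^0e(u_0[f]))\nu$ on $\partial D_1$, where $\nu$ is the outer normal of $D_1$. In $\Omega_{2R}$ we write $f$ for $f(x',h(x'))$.

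\begin{corollary}\label{u0}
Let $|f|+|\nabla f|+\delta|\nabla^2f|\leq H_1$ on $\partial D$, with $H_1$ temperate. Then in $\overline\Omega_{3R/2}$
\[
|u_0[f]|\leq C(|f|+\delta H_1),\qquad\Big|\nabla u_0[f]+\frac{f\otimes e_n}\delta\Big|_x\leq C\big(|f|\delta^{-\frac1m}+H_1\big),
\]
and elsewhere $|u_0[f]|+|\nabla u_0[f]|_x\leq CH_1$.
\end{corollary}

\begin{proof}
Extend $f$ to $\Omega$, independently of $x_n$ in $\Omega_{3R/2}$, and let $\tilde u_0=(1-\bar v)f$. In the layer $\partial_{nn}\tilde u_0=0$. By (H3), $\delta^2|\cL\tilde u_0|$ and $\delta|\nabla_{x'}\tilde u_0|_x$ are at most $C(|f|+\delta H_1)\delta^{1-1/m}+C\delta H_1$. This function is temperate, so Lemma \ref{gap} applies to $u_0[f]-\tilde u_0$.
\end{proof}

Let $A=\mathrm{diag}(\mu,\dots,\mu,\lambda+2\mu)$, and let $\xi=p+\omega x$ be a rigid displacement, with $\omega$ antisymmetric. By Betti's identity, $\int_{\partial D_1}g[f]\cdot\xi$ is the integral over $\partial D$ of $f$ against the traction of $u_0[\xi]$. Corollary \ref{u0}, applied to $\xi$, gives
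\begin{equation}\label{Qf}
\Big|\int_{\partial D_1}g[f]\cdot\xi-\int_{B'_{3R/2}}\frac{Af\cdot\xi}\delta\,dx'\Big|\leq C\int_{\partial D}|f|\big(|\xi(x)|\delta^{-\frac1m}+|p|+|\omega|\big).
\end{equation}

\subsection{Solution split}
Let $\|\varphi\|_{(k)}\leq1$, and extend $\varphi$ to $\overline D$ with $|\nabla^j\varphi|\leq C\br x^{k-j}$ for $j\leq2$. Choose $C_0\geq2$ with $\overline\Omega_{2a}\subset B_{C_0a}$. In Case I let $\chi=0$. In Case II let $\chi$ be a standard cutoff function, equal to $1$ on $B_{C_0a}$ and supported in $B_{2C_0a}$. Modifying the decomposition of \cite{BJL,LZ}, we write
\[
u=w+\Phi+u_0,\qquad\Phi=\chi\varphi,\qquad u_0=u_0[(1-\chi)\varphi],\qquad g=g[(1-\chi)\varphi].
\]
Then $w\in H^1_0(D)$ solves
\begin{equation}\label{W}
\cB(w,v)=\cF(v):=\int_{\partial D_1}g\cdot v-\cB(\Phi,v),\qquad v\in H^1_0(D).
\end{equation}
Corollary \ref{u0} with $H_1=C\br x^{k-1}$, together with \eqref{par}, \eqref{Th} and \eqref{free}, yields
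\begin{equation}\label{gb}
|\nabla u_0|+|\nabla\Phi|\leq\frac{C\Theta\br x^k}\delta\ \text{ in }\Omega,\qquad
|g|_x\leq
\begin{cases}
C\fc a^{k+1-n}&\text{on }\Gamma^+_{2a},\\
C\br x^{k-m}&\text{elsewhere}.
\end{cases}
\end{equation}
In particular $|g|_x\leq C\tau\br x^{k-1}$.

The next two results hold for the solution of \eqref{W} with arbitrary $g\in C^\alpha(\partial D_1)$ and $\Phi\in C^{1,1}(\overline D)$. Their proofs are in the appendix.

\begin{prop}\label{iter}
Let $z\in\Gamma^+_{3R/2}$, $0<s_-\leq s_+\leq c_0$, and $F=\sup_{B_{s_+}(z)}(\tau^{-1}|g|+|\nabla\Phi|)$. Suppose that one of the following holds, where $|x'-z'|<s_+$:
\begin{enumerate}
\item[(N)] $\gamma=0$, $s_-=\delta(z)$ and $\tau\delta(x')\geq s_+/C$;
\item[(P)] $\gamma=0$, $n\geq3$, $z=z_0$ and $s_-=a$;
\item[(M)] $\gamma=\frac12$, $z'\in\partial\Sigma'$, $s_-=\tau b^m$ and $s_+\leq c_0r$;
\item[(D)] $\gamma=1$ and $\tau\delta(x')\leq C(s_-+|x'-z'|^2/s_+)$; in this case $s_+\sup_{B_{s_+}(z)}|\nabla^2\Phi|$ is added to $F$.
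\end{enumerate}
Put $N_+=U_w(z,s_+)+s_+F$. Then
\begin{equation}\label{decay}
U_w(z,s)\leq C(s/s_+)^\gamma N_+,\qquad s_-\leq s\leq s_+ .
\end{equation}
If $\gamma=0$, then for $q\in\R^n$ and $s_-\leq s\leq s'\leq s_+$, with a universal $\theta>0$,
\begin{equation}\label{const}
U_{w-q\chi_{D_1}}(z,s)\leq CU_{w-q\chi_{D_1}}(z,s')+C\Big(\frac{s_-}s+\frac{s'}{s_+}\Big)^\theta N_+ .
\end{equation}
\end{prop}

\begin{theorem}\label{point}
Let $\cM>0$ be nondecreasing on $[a,\infty)$, with $\cM(2s)\leq2^k\cM(s)$. Suppose that $U_w(z_0,s)\leq\cM(s)$ for $s\geq a$, and that each of
\[
\tau^{-1}|g|_x,\qquad|\nabla\Phi(x)|,\qquad\br x|\nabla^2\Phi(x)|
\]
is at most $\cM(\br x)/\br x$. Then $|\nabla w|\leq C\Theta\cM(\br x)/\delta$ in $\Omega$.
\end{theorem}

\section{Proof of Theorem \ref{upper}}

Let $\fm$ be the measure on $[a,3]$ with an atom of mass $\fc$ at $a$ and density $s^{n-2-m}$, so that $\rho_i=\int s^i\,d\fm$. Put $\varpi(s)=s^{1-n/2}$ if $n\geq3$, and $\varpi(s)=1+\ln(s/a)$ if $n=2$. By \eqref{par},
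\begin{equation}\label{vp}
\tau^{-1/2}\varpi(a)\leq\fc^{-1/2},\qquad\int\varpi^2\,d\fm\leq C\tau .
\end{equation}

\subsection{Estimates of the rigid part}
Fix a ball $B_*\subset D_1$ whose radius and distance to $\partial D_1$ are at least $1/C$. To $v\in H^1(D)$ we associate the rigid displacement $\psi_v=p+\omega x$ as follows. The matrix $\omega$ is the mean over $B_*$ of the antisymmetric part of $\nabla v$. The vector $p$ is the mean of $v-\omega x$ over $B_*$ if $n\geq3$, and over $D_1\cap B_a(z_0)$ if $n=2$. Set
\[
|p+\omega x|_*^2=\rho_0|p|^2+\rho_2|\omega|^2 .
\]

\begin{lemma}\label{rigid}
For $v\in H^1_0(D)$ we have $|\psi_v|_*\leq C\|v\|$ and, for $s\geq a$,
\begin{equation}\label{dev}
U_{v-\psi_v\chi_{D_1}}(z_0,s)+\Big(s^{1-n}\int_{\partial D_1\cap B_s(z_0)}|v-\psi_v|^2\Big)^{\frac12}\leq C\tau^{-\frac12}\varpi(s)\|v\|.
\end{equation}
Suppose only that $v\in H^1(D)$ vanishes on $\partial D\setminus\Gamma^-_{2R}$, and on the part of $\Gamma^-_{2R}$ over a ball $B''\subset\{d\leq b\}\cap B'_{2R}$ of radius at least $a/C$. Then
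\begin{equation}\label{K}
\int_D|\nabla v|^2+\fc a^{2-n}\int_{D_1\cap B_{Ca}}\big(|\nabla v|^2+a^{-2}|v|^2\big)\leq C\|v\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
In both situations Korn's inequalities give
\[
\|v\|_{H^1(D)}\leq C\|v\|,\qquad\|\nabla(v-\psi_v)\|_{L^2(D_1)}\leq C\tau^{-1/2}\|v\| .
\]
The part of \eqref{dev} in $D_1$ follows from Sobolev's inequality if $n\geq3$, and from Poincar\'e's inequality on dyadic scales if $n=2$. The scaled trace inequality gives the boundary term. The part in $\Omega$ follows from \eqref{korn}, since $\delta\leq Cs$ in $B_s(z_0)$.

A ball $B''$ as in the statement always exists, and on it $1/\delta\geq\fc a^{1-n}/C$. For $a\leq|x'|\leq R$ we have $1/\delta\geq|x'|^{-m}/C$. Insert these lower bounds into the boundary integral in \eqref{korn}. By \eqref{dev} and \eqref{vp}, replacing $v$ by $\psi_v$ costs $C\|v\|^2$. Since $|x_n|\leq C\delta$ on $\Gamma^+_{2R}$, replacing $\psi_v(x)$ by $\psi_v(x',0)$ costs $C|\omega|^2\leq C\|v\|^2$. An antisymmetric matrix is determined by its first $n-1$ columns, so we obtain
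\[
\fc(|p|^2+a^2|\omega|^2)+\int_{a<s<R}(|p|^2+s^2|\omega|^2)s^{n-2-m}\,ds\leq C\|v\|^2 .
\]
The rest of $\fm$ is handled by $|p|+|\omega|\leq C\|v\|$; for $n=2$ this uses $\fc\geq1/C$. The same argument on $B''$ alone bounds $\fc(|p|^2+a^2|\omega|^2)$ under the weaker assumption. Since $\fc a^{2-n}\leq\tau$, this gives \eqref{K}.
\end{proof}

\subsection{Estimates of the load}
Define
\[
Q(\xi)=\int_{\partial D_1}g\cdot\xi,\qquad\mathbf F[\varphi]=\int_{\partial D_1}g,\qquad\cE_k=\fc^{\frac12}a^k+\tau^{-\frac12}\int s^k\varpi\,d\fm .
\]

\begin{lemma}
For $v\in H^1_0(D)$ and rigid $\xi=p+\omega x$,
\begin{gather}
|\cF(v)-Q(\psi_v)|\leq C\cE_k\|v\|,\qquad|Q(\xi)|\leq C(\rho_k|p|+\rho_{k+1}|\omega|),\label{L1}\\
|Q(\xi)|\leq C\big(\|w\|+\fc^{\frac12}a^k\big)|\xi|_* .\label{L2}
\end{gather}
Furthermore, $a^{k-1}\leq\beta\leq C$, $|\cA|\leq C\rho_1$, and
\begin{equation}\label{L3}
\rho_k\leq\beta\rho_1,\qquad\cE_k\leq\beta\cE_1,\qquad\cE_1\leq C\big(a\rho_0^{\frac12}+a^{\frac14}\rho_0^{-\frac12}\big)\leq C\rho_2^{\frac12}.
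\end{equation}
In particular $a^k\leq a\beta\leq M\leq C\beta\rho_1/\rho_0\leq C$.
\end{lemma}

\begin{proof}
We have $\|\Phi\|\leq C\fc^{1/2}a^k$. Thus \eqref{L1} follows from \eqref{gb} and \eqref{dev} by summing over dyadic values of $\br x$. The field $\tilde\xi=(1-\chi)\bar v\xi\in H^1_0(D)$ satisfies $\|\tilde\xi\|\leq C|\xi|_*$ by direct computation. Also $|\int\chi g\cdot\xi|\leq C\fc^{1/2}a^k|\xi|_*$. Testing \eqref{W} with $\tilde\xi$ gives \eqref{L2}.

The bounds on $\beta$ and $\cA$ are immediate. Chebyshev's inequality for oppositely monotone functions, with respect to $s^2d\fm$, gives $\int s^kf\,d\fm\leq\beta\int sf\,d\fm$ whenever $f(s)/s$ is nonincreasing. The choices $f=1$ and $f=\varpi$ give the first two inequalities in \eqref{L3}.

The atom of $\fm$ contributes at most $a\fc^{1/2}$ to $\cE_1$. If $m>\frac n2+1$, the density contributes at most $C\tau^{-1/2}a^{n/2+1-m}\leq Ca\fc^{1/2}$, by \eqref{par}. Otherwise $n\geq3$, and it contributes at most $C\tau^{-1/2}\ln(3/a)$. In that case $\rho_0\leq\fc+Ca^{2-m}\leq Ca\tau$, so this is at most $Ca^{1/4}\rho_0^{-1/2}$. Finally, $a^2\rho_0\leq\rho_2$ and $\rho_i\geq1/C$.
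\end{proof}

\subsection{Proof of Theorem \ref{upper}}
We claim that
\begin{equation}\label{outer}
U_w(z_0,s)\leq C(M+\beta s),\qquad s\geq a .
\end{equation}
From now on $\psi_w=p+\omega x$.

{\bf Step 1.} The rotation. Take $v=w$ in \eqref{W}. Lemma \ref{rigid}, \eqref{L1}, \eqref{L3} and $\rho_1^2\leq\rho_0\rho_2$ give
\[
\|w\|\leq C\beta\rho_2^{1/2},\qquad|\omega|\leq C\beta .
\]
If $a\geq1/C$, then $M\approx\beta\approx1$ and all $\rho_i\approx\fc\leq C\tau$, so \eqref{outer} follows from Lemma \ref{rigid}. We may therefore assume that $a$ is small. In particular $\chi=0$ on $B_*$.

{\bf Step 2.} The translation. Apply the same split to the solution $u-\omega x$, and call its first term $w'$. Then $\psi_{w'}$ is a constant $p'$, and $p'=p$ if $n\geq3$. By Corollary \ref{u0}, $|w-w'|\leq C\beta\br x$. By \eqref{Qf} with constant $\xi$,
\begin{equation}\label{force}
\big|\mathbf F[\omega x]-A\omega(\cA,0)^T\big|\leq C|\omega|(1+\fc a).
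\end{equation}
Hence $|\mathbf F[\varphi-\omega x]|\leq C\rho_0M$. We apply \eqref{L1} separately to $\varphi$ and, with $k=1$, to $\omega x$. This gives
\begin{equation}\label{wp}
\|w'\|^2\leq C\rho_0M|p'|+C\beta\cE_1\|w'\| .
\end{equation}
Now $|p'|\leq C\rho_0^{-1/2}\|w'\|$, and $\beta\cE_1\leq C\rho_0^{1/2}M$ by \eqref{L3}. Thus $\|w'\|\leq C\rho_0^{1/2}M$ and $|p'|\leq CM$. By \eqref{dev},
\begin{equation}\label{out2}
U_{w'-p'\chi_{D_1}}(z_0,s)\leq C(\rho_0/\tau)^{1/2}\varpi(s)M .
\end{equation}

{\bf Step 3.} Proof of \eqref{outer}. If $n=2$, then $m>n$, so $\rho_0\leq C\fc$, $\rho_1\leq C\fc a$ and $M\leq Ca\beta$. The right side of \eqref{out2} is then at most $C\beta s$. If $n\geq3$ and $\rho_0\leq C\fc$, it is at most $CM$. By \eqref{par}, the only other possibility is
\begin{equation}\label{exc}
m\leq n-1,\qquad\rho_0\leq C|\ln a|,\qquad M\geq1/(C|\ln a|).
\end{equation}
Since $\tau\geq1/a$, the right side of \eqref{out2} is now at most $Ca^{1/n}|\ln a|^{1/2}M$ for $s\geq a^{1/n}$. For $a\leq s\leq a^{1/n}$ we use Proposition \ref{iter}(P), with $s_+=a^{1/n}$ and $F\leq C$. It gives $U_w(z_0,s)\leq C(M+a^{1/n})\leq CM$. This proves \eqref{outer}.

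{\bf Step 4.} Conclusion. Theorem \ref{point} with $\cM(s)=C(M+\beta s+s^k)$, and \eqref{gb}, give
\begin{equation}\label{pw}
|\nabla u|\leq C\big(M+\beta\br x+\br x^k\big)\Theta/\delta\qquad\text{in }\Omega .
\end{equation}
This is \eqref{main}, together with the bound outside $\Omega_{2R}$. In $\Omega_{2a}$ the right side is at most $C\Lambda M$, by \eqref{Th}. Elsewhere it is at most $C(Ma^{-m}+1)$. Here $a^{-m}\leq\Lambda$, and $1/M\leq C\rho_0\leq C(\fc+a^{1-m})\leq C\Lambda$. The case $\tau=\infty$ follows by passing to the limit. \qed

\section{Proof of Theorem \ref{lower}}

\subsection{A Rellich identity}
Let $v$ have boundary values $f$ and satisfy $\cB(v,v')=\int_{\partial D_1}g\cdot v'$ for $v'\in H^1_0(D)$. Denote its stress by $\mathbb T$. Let $X=(X',X'\cdot\nabla h_1)$ be a $C^1$ field with $|X'|\leq C$, supported near $\Gamma^+_{3R/2}$ and in $\{|x'|<La\}$. Set
\begin{gather*}
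I(v,X)=\int_D\big[(\mathbb T,\nabla v)\Div X-2(\mathbb T,\nabla v\nabla X)\big],\\
J(v)=\int_{B'_{La}\cap B'_{2R}}|\nabla v(x',h(x'))|^2d^{m-1}\,dx' .
\end{gather*}
In each phase the integrand of $I$ is the divergence of $(\mathbb T,\nabla v)X-2\mathbb T(X\cdot\nabla)v$. The field $X$ is tangent to $\partial D_1$. On $\partial D$ it differs from a tangent field by $(X'\cdot\nabla\delta)e_n$. Hence, by (H3),
\begin{equation}\label{rel}
\Big|I(v,X)+2\int_{\partial D}\mathbb T\nu\cdot(X'\cdot\nabla_{x'})f+2\int_{\partial D_1}g\cdot(X\cdot\nabla)v\Big|\leq CJ(v).
\end{equation}

\begin{lemma}\label{edge}
In Case II, suppose that $|\nabla v|\leq K\min\{\Theta/\delta,\eta\Lambda\}$ in $\Omega_{La}$, where $K>0$ and $0<\eta\leq1$. Then $J(v)\leq C_L\tau a^{n-3}K^2j(\eta)$, where $j$ is bounded and $j(\eta)\to0$ as $\eta\to0$.
\end{lemma}

\begin{proof}
Outside $\Sigma'$ write $d=by$. Since $b\leq\ell$, we have $\Theta/\delta\leq C\Lambda(1+y)^{1/2}y^{-m}$. The set $\{0<d<s\}\cap B'_{La}$ has measure at most $C_La^{n-2}s$, and $\Lambda^2b^m=\tau/a$. The claim follows with
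\[
j(\eta)=\int_0^\infty\min\{\eta^2,(1+y)y^{-2m}\}\,y^{m-1}\,dy .\qedhere
\]
\end{proof}

All the data used in this section vanish in $B_{\theta_0a}(0)$, for a universal $\theta_0>0$. Let $G$ be the supremum of $\|\nabla u\|_{L^\infty(\Omega)}$ over such data with $\|\varphi\|_{(k)}\leq1$. It suffices to prove $G\geq\Lambda M/C$ for $\tau<\infty$. Indeed, for a fixed geometry $\Lambda M$ does not depend on large $\tau$, and the solutions are bounded in $C^{1,\alpha}(\overline\Omega)$ uniformly in $\tau$, by the proof of Theorem \ref{point}. A limit of almost extremal data then serves for $\tau=\infty$.

Suppose, to the contrary, that $G=o(\Lambda M)$ along a sequence of configurations with the same universal constants. We omit the index and pass to subsequences freely. Constants may now depend on the sequence. Either $M/a^k$ is bounded or it tends to infinity.

\subsection{The case $M\leq Ca^k$}
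Take two disjoint balls of radius comparable to $a$ in $\{d\leq b\}\cap B'_{3R/2}$. Let $\varphi$ be a bump of height $a^k$ over one of them, away from the origin. By \eqref{K}, the trace inequality and integration across the layer,
\begin{equation}\label{elow}
a^{n-1+2k}\leq C\int|\varphi|^2\leq C\big(a^{n-1}\fc^{-1}+b^m\big)\|u\|^2\leq Ca^{n-1}\fc^{-1}\|u\|^2 .
\end{equation}
On the other hand, $\|u\|^2=\int_{\partial D}\mathbb T\nu\cdot\varphi\leq CGa^{n-1+k}$. Thus $G\geq\Lambda a^k\sqrt{\ell/a}/C$, which forces $\ell/a\to0$. So Case II holds, $r/a\to1$ and $\tau a^{m-1}\to\infty$.

We now slide a bump across the edge. Let $z'\in\partial\Sigma'$ have inner normal $\mathbf n$, and let $0\neq\phi\in C_c^\infty(B_1')$. For a small universal $\theta$ put
\[
\varphi_s(x')=a^k\phi\Big(\frac{x'-z'-s\mathbf n}{\theta a}\Big)e_1,\qquad|s|\leq2\theta a .
\]
Let $u_s$ be the solution with this datum and $E(s)=\|u_s\|^2$. For $s=2\theta a$ the support lies in $\Sigma'$, so $E\geq\fc a^{2k}/C$ by \eqref{elow}. For $s=-2\theta a$ it lies in $\{d\geq\theta a\}$, and the competitor $(1-\bar v)\varphi_s$ gives $E\leq Ca^{2k+n-1-m}=o(\fc a^{2k})$.

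Choose $X'=\mathbf n$ near these supports, with $|\nabla X|\leq C/a$ and $\operatorname{supp}X\subset B_{Ca}$. Then
\[
E'(s)=-2\int_{\partial D}\mathbb T\nu\cdot(X'\cdot\nabla_{x'})\varphi_s .
\]
By \eqref{K}, $|I(u_s,X)|\leq CE(s)/a$. By \eqref{pw} and Lemma \ref{edge} with $K=Ca^k$, we have $J(u_s)=o(\fc a^{2k-1})$ uniformly in $s$. So \eqref{rel} gives $|E'|\leq CE/a+o(\fc a^{2k-1})$. Gronwall's inequality yields $E(2\theta a)=o(\fc a^{2k})$, a contradiction.

\subsection{The case $M/a^k\to\infty$}
Here $a\to0$. We keep the notation $p,\omega,w',p'$ of Section 3.

\begin{lemma}\label{blow}
For every sequence of data vanishing in $B_{\theta_0a}$ with $\|\varphi\|_{(k)}\leq C$, we have $p=o(M)$. If $\rho_0\leq C\fc$, then also $a\omega=o(M)$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Rescaling. For $y_n>0$ let
\[
V(y)=M^{-1}u\big(ay',\,ay_n+\ep+h_1(ay')\big).
\]
By \eqref{outer} and the Caccioppoli inequality \eqref{cac}, $V\rightharpoonup v$ in $H^1_{\mathrm{loc}}(\overline{\R^n_+})$, and the $L^2$ average of $v$ on $B_s^+$ is at most $Cs$ for $s\geq1$. The limit solves a Lam\'e system, whose bilinear form we denote by $\cB_0$. Let $T$ be the rescaled traction of $V$. By \eqref{pw} and \eqref{Th}, on $B_L'$,
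\begin{equation}\label{tb}
|T|\leq C_L\frac{a\Theta}{\tau\delta}\leq C_L\Big(\frac a{t+\ell}\Big)^{\frac12},\qquad|V|\leq C_L\Theta+o(1).
\end{equation}
We shall show that $v=0$. We use the Liouville property that a traction-free solution in $\R^n_+$ is affine if it grows at most linearly, and constant if it grows sublinearly. It follows from the derivative estimates on large half-balls.

Suppose first that $\ell/a\geq1/C$. Since $G=o(Mb^{-m})$ and $\tau b^m\geq\ell$, we have $T\to0$ uniformly. Also $V\to0$ on the rescaled ball $B''$, where $\delta\leq Cb^m$. Thus $v$ is affine and traction-free, and vanishes on an open part of the boundary. So $v=0$.

{\bf Step 2.} Stationarity. Suppose now that $\ell/a\to0$. Then Case II holds, $r/a\to1$ and $\tau a^{m-1}\to\infty$. By \eqref{tb}, $v=0$ on $\Sigma_0$, and its traction belongs to $L^{3/2}$ and is supported in $\Sigma_0$. The tractions $T$ are bounded in $L^{3/2}_{\mathrm{loc}}$. The traces of $V$ are locally bounded, hence converge in $L^3_{\mathrm{loc}}$. Testing with a cutoff of $V-v$ shows that $V\to v$ strongly in $H^1_{\mathrm{loc}}$.

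Let $Y=(Y',0)$ be smooth with compact support. Apply \eqref{rel} to $u$ with $X'=Y'(y)$, and divide by $\tau a^{n-3}M^2$. The term $J$ tends to zero by Lemma \ref{edge}. The term containing $\nabla\varphi$ is $O(a^k/M)$. The part of $I$ over $\Omega$ is at most
\[
C_La^{1-n}\int_{B'_{La}}\frac{\tau\delta\,(t+\ell)}{(\tau\delta+t+\ell)^2}\,dx' .
\]
This tends to zero by dominated convergence, since $\tau\delta/a$ tends to $0$ inside $\Sigma_0$ and to $\infty$ outside. Therefore the first variation of the energy of $v$ along the flow $\Psi_s$ of $Y$ vanishes.

Assume that $Y'$ points strictly into $\Sigma_0$ along $\partial\Sigma_0$. For $s>0$ the field $v\circ\Psi_s-v$ has compact support and vanishes on $\Sigma_0$, so it is $\cB_0$-orthogonal to $v$. Its energy is thus the difference of the local energies of $v\circ\Psi_s$ and $v$, which is $O(s^2)$. By Korn's inequality, $(Y\cdot\nabla)v\in H^1$. Every $Y$ is a difference of two such fields. Hence $\partial_iv\in H^1_{\mathrm{loc}}(\overline{\R^n_+})$ for $i<n$.

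{\bf Step 3.} Vanishing of the limit. Let $Z=\partial_iv$ with $i<n$. It vanishes on $\Sigma_0$, and its $L^2$ averages on large half-balls are bounded. If a smooth test field $\phi$ is constant on $\Sigma_0$, then
\[
\cB_0(Z,\phi)=-\cB_0(v,\partial_i\phi)=0 .
\]
By density, $\cB_0(Z,\phi)=0$ for all compactly supported $H^1$ fields $\phi$ which are constant on $\Sigma_0$. With a cutoff and Poincar\'e's inequality, it follows that $|\cB_0(Z,\phi)|\leq C\|\nabla\phi\|_{L^2(B_2^+)}$ for every test field. By the Lax--Milgram theorem there is $Z_1$ with $\nabla Z_1\in L^2(\R^n_+)$ such that $Z-Z_1$ is a traction-free solution. This difference is constant by the Liouville property, so $\nabla Z\in L^2(\R^n_+)$.

Now take $\phi=\eta_s(Z-q_s)$, where $\eta_s$ cuts off between $B_s$ and $B_{2s}$, and $q_s$ is the mean of $Z$ over $B_{2s}^+\setminus B_s^+$. We get
\[
\int_{B_s^+}|e(Z)|^2\leq C\int_{B^+_{2s}\setminus B^+_s}|\nabla Z|^2\to0\qquad(s\to\infty).
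\]
Thus $Z$ is rigid, and so $Z=0$. Consequently $v=y_nq$ for some $q\in\R^n$. Its traction vanishes outside $\Sigma_0$, whence $v=0$.

{\bf Step 4.} The rigid part. If $\rho_0\leq C\fc$, then \eqref{out2} and \eqref{vp} show that the $L^2$ average of $V-(p'+a\omega y)/M$ on $B_L^+$ is at most $C\varpi(La)/\varpi(a)+o(1)$. Passing to the limit and then letting $L\to\infty$, we obtain $a\omega=o(M)$, and also $p=o(M)$ if $n\geq3$. For $n=2$ the latter follows from $v=0$ and the definition of $p$.

If $\rho_0/\fc\to\infty$, then \eqref{exc} holds. Apply \eqref{const} in case (P), with $q=p$, $s=La$, $s'=a^{1/n}$ and $s_+=a^{1/(2n)}$. By \eqref{outer}, $N_+\leq CM$. By \eqref{out2}, the first term on the right of \eqref{const} is $o(M)$. Since $v=0$, we get $\limsup|p|/M\leq CL^{-\theta}$ for every $L$.
\end{proof}

To contradict the lemma we use data $\varphi=\phi(|x'|)\xi$ on $\Gamma^-_R$, where $\xi=p_1+\omega_1x$ is rigid and $\phi\geq0$ is supported in $[2C_0a,\theta_1]$. There $\delta\approx|x'|^m$. If $\theta_1$ is a small universal constant, the error in \eqref{Qf} is absorbed by the main term, and
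\begin{equation}\label{pos}
Q(\xi)\geq\frac1C\int\phi(s)\big(|p_1|^2+s^2|\omega_1|^2\big)s^{n-2-m}\,ds .
\end{equation}
Let $\chi_1$ be supported in $[2C_0a,\theta_1]$ and equal to $1$ on $[4C_0a,\theta_1/2]$, with $|\chi_1^{(j)}|\leq Cs^{-j}$. Let $\chi_2$ be a fixed bump in $(\theta_1/2,\theta_1)$. Both are taken nonnegative.

{\bf Case 1.} $M\leq Ca\beta$. Then \eqref{exc} fails, so $\rho_0\leq C\fc$; moreover $a^{k-1}=o(\beta)$. We first check that $\cE_k=o(\beta\rho_2^{1/2})$. If $\rho_2/(\fc a^2)\to\infty$, this follows from \eqref{L3}. If $\rho_2\leq C\fc a^2$, we split the integral at $La$ and find
\[
\cE_k\leq C_L\fc^{\frac12}a^k+\frac{1+\ln L}L\,\frac{\rho_{k+1}}{a\fc^{1/2}}\leq\Big(o(1)+C\frac{1+\ln L}L\Big)\beta\rho_2^{\frac12}
\]
for every $L\geq1$. Next, Lemma \ref{blow}, \eqref{L1} and $a\rho_k\leq\beta\rho_2$ give $Q(\psi_w)=o(\beta^2\rho_2)$. Hence $\|w\|=o(\beta\rho_2^{1/2})$ by \eqref{L1}. Then \eqref{L2} yields $Q(\omega_1x)=o(\rho_{k+1})$ for $|\omega_1|=1$.

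However, $\fc a^{k+1}=o(\rho_{k+1})$. So for $\varphi=\chi_1|x'|^{k-1}\omega_1x$ the right side of \eqref{pos} is at least $\rho_{k+1}/C$. This is a contradiction.

{\bf Case 2.} $M/(a\beta)\to\infty$. Then $a\rho_0=o(\rho_1)$. We always have $\rho_1\leq C(\fc a+|\ln a|)$, and $\rho_1\leq C\fc a$ if $m>n$. Therefore $2<m\leq n$, $\rho_1\leq C|\ln a|$ and $\rho_2\approx\beta\approx1$. Put $P=\rho_0M$. Then
\[
P\approx\rho_k+|\cA|,\qquad a\rho_0=o(P),\qquad\cE_1=o(P\rho_0^{-1/2}),\qquad\cE_1\to0 .
\]
For all the data considered, Lemma \ref{blow} and \eqref{wp} give $\|w'\|=o(P\rho_0^{-1/2})$. Applying \eqref{L2} to $w'$ with $k=1$, and using \eqref{force}, we obtain
\begin{equation}\label{bal}
\mathbf F[\varphi]-A\omega(\cA,0)^T=o(P).
\end{equation}
There are three possibilities.

(i) $P$ is bounded. For $\varphi=\chi_2\xi$ the rotation $\omega$ depends linearly on $\xi$. Counting dimensions, we find $\xi$ with $|p_1|+|\omega_1|=1$ and $\omega=0$. Then $w=w'$, and \eqref{L2} gives $Q(\xi)=o(1)$. This contradicts \eqref{pos}.

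(ii) $P\to\infty$ and $\cA=o(P)$. Then $P\approx\rho_k$ and $\fc a^k=o(\rho_k)$. For $\varphi=\chi_1|x'|^ke_1$, \eqref{pos} gives $|\mathbf F[\varphi]|\geq P/C$. This contradicts \eqref{bal}.

(iii) $P\approx|\cA|\to\infty$. Take $\varphi=\chi_2\omega_1x$ with $|\omega_1|=1$. By \eqref{Qf}, $|\mathbf F[\varphi]|\leq C$ and $|Q(\psi_w)|\leq C(|p|+|\omega|)$. So \eqref{bal} gives $\omega(\cA,0)^T=o(|\cA|)$ uniformly in $\omega_1$. The linear map $\omega_1\mapsto\omega$ thus sends the unit sphere to within $o(1)$ of a proper subspace, and we can choose $\omega_1$ with $\omega=o(1)$. Since also $p=o(1)$, \eqref{L1} gives $\|w\|=o(1)$. Then \eqref{L2} gives $Q(\omega_1x)=o(1)$, contrary to \eqref{pos}.

Theorem \ref{lower} is proved. \qed

\section{Proof of Theorem \ref{vanish}}

Here $a\approx1$ and $\rho_i\approx\fc\leq C\tau$.

{\bf Step 1.} The upper bound. Let $w$ solve \eqref{W} with $\Phi=0$ and $\sup_z|g|_z\leq1$. By Lemma \ref{rigid}, $\|w\|^2\leq C\|w\|_{L^2(\partial D_1)}\leq C\fc^{-1/2}\|w\|$, and then $U_w(z_0,s)\leq C/\fc$ for $s\geq a$. Theorem \ref{point} with $\cM\equiv C/\fc$ gives
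\begin{equation}\label{load}
|\nabla w|\leq C\Theta/(\fc\delta)\qquad\text{in }\Omega .
\end{equation}
By \eqref{Th}, in both Cases I and II the right side is at most $C(t+\ell)^{-1/2}$ in $\Omega_{2R}$. For $\varphi$ as in the theorem, Corollary \ref{u0} gives $|\nabla u_0[\varphi]|_x\leq C$. We apply \eqref{load} to $w=u-u_0[\varphi]$, and pass to the limit if $\tau=\infty$.

{\bf Step 2.} A moving line load. When $\ell\geq1/C$, the lower bound holds for a fixed bump supported away from the flat set. So we consider a sequence with $\ell\to0$. Then Case II holds, $\tau\to\infty$, $\tau\ep\to0$, $\fc\approx\tau$ and $\Lambda\approx\tau\ell^{-1/2}$.

After a rotation, near a point of the edge $\Sigma'=\{y_1\leq0\}$, where $y_1=x_1-\gamma_0(x'')$, $x''=(x_2,\dots,x_{n-1})$ and $\gamma_0\in C^2$. Put $y_n=x_n-\ep-h_1$. Let $\eta(x'')$ be a fixed cutoff function, with $\eta=1$ if $n=2$. Let $0\leq\phi\in C_c^\infty(-1,1)$ have integral $1$. For $L$ large and then $\theta$ small, both to be fixed, set
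\[
g_s=\theta^{-1}\phi\big((y_1-s)/\theta\big)\eta(x'')e_1,\qquad2\theta\leq s\leq2L\theta .
\]
Let $w_s$ solve \eqref{W} with $\Phi=0$ and $g\,dS=g_s\,dx'$, and put
\[
E(s)=\|w_s\|^2=\sup_{v\in H^1_0(D)}\|v\|^{-2}\Big(\int g_s\cdot v\,dx'\Big)^2 ,
\]
where $v$ is evaluated on $\Gamma^+_{2R}$. Poincar\'e's inequality on squares of side $6\theta$ in the $(y_1,y_n)$ plane, Lemma \ref{rigid} and \eqref{korn} give
\[
\Big(\int g_{2\theta}\cdot v\Big)^2\leq C\int_{D_1}|\nabla v|^2+\frac C\theta\int_{\Sigma'}|v|^2\leq C\Big(\frac1\tau+\frac\ep\theta\Big)\|v\|^2 .
\]
Hence eventually $E(2\theta)\leq C/\tau$. For $s=2L\theta$ take, in $D_1$,
\[
v=\eta(x'')\min\Big\{\ln L,\ \ln_+\frac{L\theta}{|(y_1-2L\theta,y_n)|}\Big\}e_1,
\]
and continue it to $\Omega$ as its trace times $\bar v$. Then $\|v\|^2\leq C\tau\ln L+C_{L,\theta}$. Hence eventually $E(2L\theta)\geq\ln L/(C\tau)$.

Choose a fixed $X$ with $X'=e_1$ near the supports of the $g_s$. Then $E'(s)=2\int g_s\cdot(X\cdot\nabla)w_s\,dx'$. By \eqref{rel} and \eqref{K}, $|E'|\leq CE+CJ(w_s)$, with $C$ independent of $L$ and $\theta$. By Gronwall's inequality we can fix $L$ such that $J(w_s)\geq4/\tau$ for some $s$.

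{\bf Step 3.} Realization by a boundary datum. For this $s$ let $\varphi=\delta A^{-1}g_s$. It is supported where $d\approx\theta$, and there eventually $\delta\approx\theta^m$. Corollary \ref{u0} with $H_1=C_L\theta^{m-2}$ shows that $g[\varphi]$ differs from the load of $w_s$ by at most $C_L\theta^{m-2}$ in every norm $|\cdot|_z$. Let $w=u-u_0[\varphi]$. By \eqref{load} and Lemma \ref{edge},
\[
J(w-w_s)\leq C_L\theta^{2m-4}/\tau .
\]
Since $m>2$, we can fix $\theta$ such that $J(w)\geq1/\tau$. Now $\|\varphi\|_{C^{1,1}}\leq C$ and $|\nabla u_0[\varphi]|\leq C$. If $\|\nabla u\|_{L^\infty(\Omega)}=o(\ell^{-1/2})$ along a subsequence, then Lemma \ref{edge} with $K=C/\tau$ would give $J(w)=o(1/\tau)$. Thus a fixed multiple of $\varphi$ has the required properties. \qed

\section{Appendix: The proofs of Proposition \ref{iter} and Theorem \ref{point}}

\subsection{The model problems}
Let $K_s=(-s,s)^n$ and $K_s^+=K_s\cap\{y_n>0\}$. For $\gamma=0,\frac12,1$, let $S\subset\{y_n=0\}$ be, respectively, the empty set, the half-plane $\{y_1\leq0\}$ and the whole plane. Let $\cB_0$ be the form of $\hat{\mathbb C}$ after a linear change of the independent variables which is bounded together with its inverse. Let $\mathcal V$ consist of the $H^1(\R^n_+)$ fields which vanish on $S$ and outside $K_1$. By Korn's inequality, $\cB_0$ is coercive on $\mathcal V$.

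\begin{lemma}\label{model}
Let $v\in H^1(K_1^+)$ vanish on $S$ and satisfy $\cB_0(v,\phi)=\int f\cdot\phi$ for all $\phi\in\mathcal V$. Then, with $p_0=4n/(2n-1)$,
\[
\|v\|_{W^{1,p_0}(K^+_{1/2})}\leq C\big(\|v\|_{L^2(K_1^+)}+\|f\|_{L^2(K_1^+)}\big).
\]
If $f=0$, then $s^{-n/2}\|v\|_{L^2(K_s^+)}\leq Cs^\gamma\|v\|_{L^2(K_1^+)}$ for $0<s\leq1$.
\end{lemma}

\begin{proof}
The cases $\gamma=0,1$ are classical. For $\gamma=\frac12$ we follow the method of \cite{S}. Assume that $\|v\|_{L^2}+\|f\|_{L^2}\leq1$. Let $v_1$ be the product of $v$ with a cutoff function supported in $K_{3/4}$ and equal to $1$ on $K_{1/2}$. By Caccioppoli's inequality,
\[
\cB_0(v_1,\phi)=\int f_1\cdot\phi+\int(f_2,\nabla\phi),\qquad\|v_1\|_{H^1}+\|f_1\|_{L^2}+\|f_2\|_{H^1}\leq C .
\]
For a small tangential vector $\mathbf h$ with $\mathbf h_1\leq0$, the translate $v_{\mathbf h}=v_1(\cdot+\mathbf h)$ lies in $\mathcal V$ and has the same energy as $v_1$. Moving the difference onto $f_2$, we get
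\[
\cB_0(v_{\mathbf h}-v_1,v_{\mathbf h}-v_1)=-2\cB_0(v_1,v_{\mathbf h}-v_1)\leq C|\mathbf h| .
\]
The left side is even in $\mathbf h$, so the bound holds for all tangential $\mathbf h$. Let $W_\varrho$ be the tangential mollification of $\nabla v_1$ at scale $\varrho\leq1$. Since the system expresses $\partial_{nn}v_1$ through the other derivatives,
\[
\|\nabla v_1-W_\varrho\|_{L^2}\leq C\varrho^{1/2},\qquad\|W_\varrho\|_{H^1}\leq C\varrho^{-1/2}.
\]
By interpolation $\nabla v_1$ is bounded in $H^{1/4}\subset L^{p_0}$.

Let $T_s=\{|(y_1,y_n)|<s,\ y_n>0\}$. The two-dimensional Gagliardo--Nirenberg inequality for the $L^8$ norm on cross-sections gives
\[
\|Z\|_{L^2(T_s)}\leq Cs^{3/4}\|Z\|_{L^2}^{1/4}\|Z\|_{H^1}^{3/4}.
\]
For $Z=W_\varrho-W_{2\varrho}$ the right side is at most $Cs^{3/4}\varrho^{-1/4}$. Summing over dyadic $\varrho\geq s$ gives $\|\nabla v_1\|_{L^2(T_s)}\leq Cs^{1/2}$. Since $v_1=0$ on $S$, it follows that $\|v_1\|_{L^2(T_s)}\leq Cs^{3/2}$. If $f=0$, all derivatives of $v$ in $y''=(y_2,\dots,y_{n-1})$ solve the same problem in smaller cubes and obey the same bound. Sobolev's embedding in $y''$ makes the bound uniform over cross-sections, which proves the last assertion.
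\end{proof}

\subsection{Proof of Proposition \ref{iter}}
Use coordinates centered at $z$ with $y_n=x_n-\ep-h_1(x')$. In case (M), also straighten the edge so that $\Sigma'=\{y_1\leq0\}$. The layer becomes $\{-\delta<y_n<0\}$, and the Jacobian oscillates by at most $Cs/s_+$ on $K_s$. We may decrease $s_+$ by a universal factor and compute the averages on cubes. We write them as $U_v(s)$, and extend $w$ by zero outside $D$.

Testing \eqref{W} with $\eta^2w$, for a cutoff function $\eta$, and applying Korn's inequality to $\eta w$ in $D$ and in $D_1$, we obtain
\begin{equation}\label{cac}
\int_{K^+_{3s/4}}|\nabla w|^2+\frac1\tau\int_{\Omega\cap K_{3s/4}}|\nabla w|^2\leq Cs^{n-2}\big(U_w(s)+sF\big)^2 .
\end{equation}
This inequality does not use any of the four conditions.

{\bf Step 1.} Approximation at one scale. Put $\sigma=(s_-/s+s/s_+)^{1/4}$, and let $\cB_0$ be the form of the inclusion with the Jacobian frozen at $z$. We claim that there is a solution $v$ of the homogeneous model problem in $K^+_{s/4}$, extended by zero for $y_n<0$, such that
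\begin{equation}\label{app}
U_{w-v}(s/4)\leq C\sigma^\theta\big(U_w(s)+(s/s_+)^\gamma s_+F\big).
\end{equation}
We may assume that $\sigma$ is small, since otherwise $v=0$ will do. Let $S'=\{0\}$ in case (P), and $S'=S$ in the other cases. On $K_s\cap\{y_n=0\}$,
\begin{equation}\label{abc}
\delta\leq C\sigma s,\qquad\tau\delta\leq C\sigma s\ \text{ on }S,\qquad\tau\delta\geq\frac s{C\sigma}\ \text{ if }\dist(y,S')\geq\sigma s .
\end{equation}
The first two bounds, and the third in case (N), follow from the hypotheses and \eqref{slow}. In cases (P) and (M) we have $s\geq\sigma^{-4}b$, and $d\geq\sigma s/C$ on the set in question. So there $\tau\delta\geq\sigma^{m-4(m-1)}s/C$ by \eqref{par}, which gives the third bound. Except in case (D), \eqref{abc} also implies $\tau^{-1}\leq C\sigma^2$.

Rescale to $s=1$, and normalize so that $U_w(s)+sF=1$. Let $\zeta$ vanish within distance $\sigma$ of $S'$ and equal $1$ beyond distance $2\sigma$, with $|\nabla\zeta|\leq1/\sigma$. Put $w_1=\zeta w$ if $S\neq\emptyset$, and $w_1=w$ otherwise. Integration across the layer, with \eqref{cac} and \eqref{abc}, gives
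\[
\frac1\tau\int_{\Omega\cap K_{2/3}}|w|^2\leq C\sigma^2,\qquad\int_{S\cap K_{2/3}}|w|^2\leq C\sigma .
\]
By Poincar\'e's inequality on cubes of side $C\sigma$ along $S$, we have in $K^+_{1/2}$
\[
\|w-w_1\|_{L^2}\leq C\sigma,\qquad\|\nabla(w-w_1)\|_{L^2}\leq C .
\]

Let $\eta\in C_c^\infty(K_{1/2})$ equal $1$ on $K_{1/4}$. Define $w_2\in\mathcal V$ by $\cB_0(w_2,\phi)=\cB_0(w_1,\eta\phi)$ for $\phi\in\mathcal V$. Then $v=w_1-w_2$ is a model solution in $K^+_{1/4}$. Solving the model problem in $\mathcal V$ with right side $w_2/\|w_2\|_{L^2}$ and using Lemma \ref{model}, we find
\[
\|w_2\|_{L^2}=\cB_0(w_1,\phi),\qquad\phi\in\mathcal V,\quad\operatorname{supp}\phi\subset K_{1/2},\quad\|\phi\|_{W^{1,p_0}}\leq C .
\]
By H\"older's inequality on $\{y_n<2\sigma\}$,
\[
|\cB_0(w_1-w,\phi)|+\|\nabla((1-\zeta)\phi)\|_{L^2}\leq C\sigma^\theta .
\]
For the term $\phi\nabla\zeta$ we have used Poincar\'e's inequality if $S\neq\emptyset$, and Sobolev's inequality with $2<p_0<n$ in case (P).

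It remains to estimate $\cB_0(w,\zeta\phi)$. Unfreezing the Jacobian costs $C\sigma$. In case (D), extend $\zeta\phi$ by zero and insert it in \eqref{W}. After an integration by parts in the term with $\Phi$, the result is at most $Cs^2F/s_+$. In the other cases, extend $\zeta\phi$ to the layer by
\[
\tilde\phi(y)=(1+y_n/\delta)\,(\zeta\phi)(y',-y_n).
\]
Since $\delta$ is Lipschitz, \eqref{abc} gives
\[
\frac1\tau\int_\Omega|\nabla\tilde\phi|^2\leq\frac C\tau\int_{K_1^+}|\nabla(\zeta\phi)|^2+C\int_{y_n=0}\frac{|\zeta\phi|^2}{\tau\delta}\leq C\sigma .
\]
Then \eqref{W} and \eqref{cac} yield $|\cB_0(w,\zeta\phi)|\leq C\sigma^{1/2}+CsF$. In every case the term containing $F$ is at most $C(s/s_+)^{\gamma+1/2}s_+F$. This proves \eqref{app}.

{\bf Step 2.} Summation over scales. Let $s_j=4^{-j}s_+$. Let $v_j$ and $\sigma_j$ correspond to $s=s_j$, and set
\[
N_j=(s_+/s_j)^\gamma U_w(s_j)+s_+F .
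\]
On $K_{s_{i+1}}$ write
\[
w=(w-v_i)+\sum_{j=1}^i(v_j-v_{j-1})+v_0 .
\]
Each $v_j-v_{j-1}$ is a model solution in $K^+_{s_{j+1}}$, and \eqref{app} controls its size there. The decay in Lemma \ref{model} therefore gives
\[
N_{i+1}\leq CN_0+C\sum_{j\leq i}\sigma_j^\theta N_j .
\]
The sum of $\sigma_j^\theta$ over all $s_j\geq s_-$ is bounded. The discrete Gronwall inequality yields $N_i\leq CN_0$, which is \eqref{decay}. For \eqref{const}, start the same sum at the scale $s'$ and subtract $q$ from its last term. This is allowed because constants are model solutions when $\gamma=0$. \qed

\subsection{Proof of Theorem \ref{point}}
The function $H=\Theta\cM(\br x)$ is temperate.

{\bf Step 1.} We show that
\begin{equation}\label{small}
U_w(z,\delta(z))\leq CH(z),\qquad z\in\partial D_1 .
\end{equation}
By assumption, $U_w(z,s)\leq C\cM(\br z)$ for $s\approx\br z$. This settles the points outside $\Gamma^+_{3R/2}$. Below, $c$ is a small universal constant. An application of Proposition \ref{iter} is omitted whenever its two scales are comparable. In every application $F\leq C\cM(\br z)/\br z$.

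In Case I, or if $|z'|\geq4a$, \eqref{small} follows from \eqref{free} and (N) with $s_+=c\br z$.

Now let Case II hold and $|z'|<4a$. Put $t=t(z')$ and $s_*=t+\ell$. Then
\[
U_w(z,s)\leq C(s_*/a)^{1/2}\cM(a)\qquad\text{for }s\approx s_* .
\]
If $r\geq a/2$, this follows from (M) at the nearest point of the edge, with $s_+=cr$. If $r<a/2$, then $\ell\approx a$ and there is nothing to prove. We also have
\[
\Theta(z)\approx(s_*/a)^{1/2}\min\{1,\tau\delta(z)/s_*\}.
\]

Suppose that $t\geq\ell$ and $z'\notin\Sigma'$, or that $t\leq\ell=\tau\ep$. Then $\tau\delta\geq s_*/C$ on $B'_{cs_*}(z')$, and (N) gives \eqref{small}.

In the remaining situations, either $t\geq\ell$ and $z'\in\Sigma'$, or $t\leq\ell=\tau^{-1/(m-1)}$. Then $\tau\delta(z)\leq Cs_*$, and (D) holds with $s_-=\tau\delta(z)$ and $s_+=cs_*$. Indeed, in the first situation $\delta=\ep$ on the ball, and in the second we use \eqref{slow} and $\tau=\ell^{1-m}$. Thus
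\[
U_w(z,\tau\delta(z))+\tau\delta(z)\cM(a)/a\leq CH(z).
\]
Moreover, either $\delta(z)\leq2\ep$, or $\tau\delta(z)\leq C\tau d^m(z')\leq Cd(z')$. Either way $\delta\geq\delta(z)/C$ on $B'_{c\tau\delta(z)}(z')$. So (N) with $s_+=c\tau\delta(z)$ gives \eqref{small}.

{\bf Step 2.} The pointwise bound. By \eqref{Th}, the quantities $\tau^{-1}\delta|g|_x$, $\delta|\nabla\Phi|$ and $\delta^2|\nabla^2\Phi|$ are at most $CH$. Let
\[
\Xi=\sup_{z\in\partial D_1}\big(|w|_z+\delta(z)|\nabla w|_z\big)/H(z),
\]
with the norms taken in $D_1$. The transmission estimate at scale $\delta(z)$ and \eqref{small} show that $\Xi<\infty$, and that $\Xi\leq C(\tau_0)$ if $\tau\leq\tau_0$. Since $\cL w=-\cL\Phi$ in $\Omega$, Lemma \ref{gap} gives
\begin{equation}\label{last}
\delta(z)|\nabla w|_z\leq C(1+\Xi)H(z)\qquad\text{in }\overline\Omega .
\end{equation}
On $\partial D_1$,
\[
\big(\hat{\mathbb C}e(w+\Phi)\big)\nu\big|_{D_1}=\tau^{-1}\Big(\big(\mathbb C^0e(w+\Phi)\big)\nu\big|_\Omega+g\Big).
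\]
The $C^{1,\alpha}$ estimate for the traction problem in $D_1$ at scale $\delta(z)$, together with \eqref{small} and \eqref{last}, gives $\Xi\leq C+C\tau^{-1}(1+\Xi)$. So $\Xi\leq C$ also for $\tau\geq\tau_0$, if $\tau_0$ is a large universal constant. The theorem now follows from \eqref{last}. \qed

\end{document}
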